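\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\arsinh}{arsinh}
\begin{document}
\title{The Limit of Sensitivity to Energy Dependent Clustering in
Extremely High Energy Cosmic Ray Arrival Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Clustering of cosmic rays has been sought above energy thresholds, within
energy partitions, and in energy-ordered multiplets. We determine the best
sensitivity that any analysis can guarantee when the flux comes from many faint
sources seen through an unknown coherent magnetic field. In the small angle
limit, a single energy-resolved two point correlation function attains this
sensitivity. When the coherent deflection is large compared with the random
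blur, the squared significance is inversely proportional to the electrostatic
capacity of the set of allowed deflection vectors, with a kernel modified by the
energy resolution. For deflections of bounded size and arbitrary direction, the
pair weight is found in closed form and its response is the same for every
field. An autocorrelation or cross correlation of energy partitions needs more
events by a factor of at least order $\sqrt{K/\ln K}$, where $K$ is the ratio of
deflection to blur. The results are analytical, and no new observational
significance is claimed.
\end{abstract}

PACS number(s): 95.85.Ry, 98.70.Sa

\section{Introduction}

Interactions with the microwave background confine the sources of extremely high
energy cosmic rays (EHECRs) to the nearby universe~\cite{gzk}. A finite number
of sources must eventually reveal itself through repeated events. The primaries
are charged, however, and a coherent magnetic field displaces each one by an
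angle inversely proportional to its energy. Two events from one source then
arrive close together only if their energies are similar.

Burgett and O'Malley reported a pattern of this kind in the AGASA
data~\cite{burgett}. They divided the sample at $5$ and $8\times10^{19}\,$eV and
found strong clustering within the middle partition, but no significant
correlation between partitions. Magnetic deflection was among the explanations
they offered. The evidence for the clustering has since weakened. Finley and
Westerhoff obtained a chance probability of $0.3\%$ after penalizing the scan in
energy and angle, and $8\%$ in a test free of the original choice of
cuts~\cite{finley}. The Auger Collaboration has used the absence of pairs to
bound the source density~\cite{auger13}, and finds no significant small scale
anisotropy in its much larger sample~\cite{auger26}.

The question raised in~\cite{burgett}, of how energies should enter a search for
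clustering, has received many answers. These include threshold
scans~\cite{finley,tinyakov}, energy-energy correlations~\cite{auger15},
multiplet and thrust searches~\cite{auger20}, neural networks and fits of
alignment patterns~\cite{aachen}, and correlations between maps at different
energies~\cite{strasman}. Their sensitivities are assessed on benchmark
simulations. To our knowledge, none has been shown to be optimal, and no limit
applying to all methods has been given.

Here we supply both the optimal test and the limit for a population of many faint
sources. A weighted pair count is first constructed and its distribution derived.
An expansion over multiplets of all orders then shows that no test can guarantee
more power than the best such count. The choice of weight is reduced to a problem
in electrostatics, which is solved for the case of greatest interest. Finally,
the result is compared with energy cuts and partitions.

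\section{The Energy-Resolved Two Point Correlation Function}

We use the flat sky approximation and take the sky to be a periodic square of
side $L$ and area $\Omega=L^2$. An event is $z=(x,u)$, where $x$ is its direction
and $u=E_0/E\in[u_0,1]$ is its measured inverse energy in units set by the
threshold $E_0$. The spectrum is a continuous probability density $p(u)$. The
exposure is a probability density $\omega(x)=L^{-2}\omega_1(x/L)$ with $\omega_1$
continuous. Under isotropy the events form a Poisson process of intensity $NP_0$,
where $P_0(dz)=\omega(x)p(u)\,d^2x\,du$. An effective area and a sky average are
defined by
\[
\Omega_e^{-1}=\int\omega^2\,d^2x ,\qquad
\overline{F}=\Omega_e\int\omega^2F\,d^2x .
\]

As in multiplet searches~\cite{auger20}, the coherent deflection is $uD$. The
vector $D(x)=D_1(x/L)$ is unknown. We assume only that $D_1$ is continuous almost
everywhere and takes values in a given compact set $\cD$ of the plane, and we
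call any such $D$ a field. Turbulence and angular errors add a blur $\sigma(u)$,
continuous and positive. The error in $u$ is $\beta\sigma(u)$ with $\beta$
constant, as is the case when both errors are proportional to $u$. With
$\phi(y;B)$ the centered Gaussian density of covariance $B$, a source at $s$ has
the image
\begin{equation}
f_s(x,u)=\Omega\,\phi\big(x-s-uD(x);\,\sigma(u)^2A_{D(x)}\big),\qquad
A_D=I+\beta^2DD^T ,
\label{image}
\end{equation}
where the Gaussian is wrapped around the square. The average of $f_s$ over $s$ is
exactly 1 for every field, as Liouville's theorem requires.

The sources have independent uniform positions $s_i$ and flux fractions
$a_i\ge0$, with $\sum a_i\le1$ and the remainder isotropic. Given the positions,
the intensity is $N[1+\sum_ia_i(f_{s_i}-1)]P_0$. The effective number of sources
is $M=1/\sum a_i^2$, and $\nu=M/\Omega$ is their surface density. No source
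dominates, in the sense that $a_i\le\kappa/M$ for a fixed $\kappa$. We work in
the limit
\begin{equation}
L\to\infty,\qquad \frac{N}{L}\to\infty,\qquad
\frac{N}{\nu\sqrt{2\Omega_e}}\to\lambda\in(0,\infty).
\label{limit}
\end{equation}
Images are thus small compared with the sky, chance pairs are numerous, and $M$
is of order $NL$, which is the threshold of detection. Below, $C$ denotes
constants independent of $L$ and of the field.

Put $y=x-x'$, $\tau=u-u'$ and $v=\sigma(u)^2+\sigma(u')^2$. Convolving two
Gaussians shows that, at fixed $y$ and almost every $x/L$,
\begin{equation}
\Omega^{-1}\,\E_s f_s(z)f_s(z')\;\to\;g_D(y;u,u')=\phi(y-\tau D;\,vA_D),
\qquad D=D(x).
\label{pair}
\end{equation}
The left side is at most $Ce^{-|y|}$, so the limit may be taken under integrals.
Functions of a pair are given the inner product
\[
\langle w,w'\rangle=\int w\,w'\,p(u)p(u')\,d^2y\,du\,du' .
\]

Let $w(y;u,u')$ be a nonzero weight, symmetric under exchange of the two events,
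with $|w|\le Ce^{-|y|}$. Define $W=\Omega(w-w_1-w_2+w_{12})$, where a subscript
means that the direction of that event is averaged over $\omega$ with its energy
held fixed. The statistic is
\begin{equation}
Z_w=\frac{\sqrt{2\Omega_e}}{N\Omega\|w\|}\,U,\qquad U=\sum_{i<j}W(z_i,z_j).
\label{stat}
\end{equation}
This is a weighted form of the Landy-Szalay combination
$DD-2DR+RR$~\cite{landy} used in~\cite{burgett}. Related pair statistics have
been proposed for neutrino sources~\cite{fang} and, with time in the role of $u$,
for unresolved moving sources~\cite{geringer}.

\textbf{Result 1.} \textit{In the limit (\ref{limit}), $Z_w$ is standard normal
under isotropy. In the presence of sources it is normal with unit variance and
mean}
\begin{equation}
\mu=\lambda\,\overline{\langle w,g_{D(x)}\rangle}\,/\,\|w\| .
\label{shift}
\end{equation}

To derive this, we first represent the Poisson process by independent trials. Fix
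a constant $c\ge2$ with $\int f_s\,dP_0\le c$ for all $s$ and all fields, and
draw a Poisson number $n$ of trials with mean $cN$. Each trial selects source $i$
with probability $a_i$, and otherwise the background, for which $f=1$. It yields
an event with law $fP_0/c$, or else a blank $*$. Set
\[
Q=P_0/c+(1-1/c)\delta_*,\qquad
f_s(*)=\frac{c-\int f_s\,dP_0}{c-1}\in[0,2],
\]
and let $W=0$ when either argument is blank. Each $f_s$ is now a probability
density relative to $Q$, with $\E_sf_s=1$. The law of $n$ is the same under both
hypotheses and $n/cN\to1$ in probability, so we may condition on any sequence
$n\sim cN$. We have
\[
\int W\,Q(dz')=0,\quad \int|W|\,Q(dz')\le C,\quad |W|\le C\Omega,\quad
\E W^2\sim\frac{\Omega^2\|w\|^2}{c^2\Omega_e}.
\]

One elementary estimate is used twice. Take a connected multigraph with $k$ edges
and $m$ vertices, and place independent random points at the vertices. Let each
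edge carry a function of its endpoints that is bounded by $H$, and whose modulus
has mean at most $A$ in either argument. Then
\begin{equation}
\Big|\E\prod_{\rm edges}\Big|\le H^{k-m+1}A^{m-1}.
\label{tree}
\end{equation}
To see this, bound the edges outside a spanning tree by $H$ and integrate over
the leaves one at a time.

Under isotropy, ${\rm Var}\,U=\binom n2\E W^2$, which is of order $n^2\Omega$.
The terms of $\E U^4$ are graphs with four edges, and those with a vertex of
degree one vanish. Two disjoint double edges give $3({\rm Var}\,U)^2(1+o(1))$.
The other graphs are connected with $m=2,3,4$, and by (\ref{tree}) they contribute
$O(n^m\Omega^{5-m})=o(n^4\Omega^2)$. De Jong's theorem~\cite{dejong} states that
a sum over pairs of independent variables, with each term centered in each
argument, is asymptotically normal if its normalized fourth moment tends to 3 and
the share of the variance involving any one variable tends to zero. That share is
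$2/n$ here, which proves the first assertion.

With sources, condition on the selections and group together the trials that
select the same source. Background trials form groups of one. The groups are
independent, and each single outcome has law $Q$. Since $na_i\to0$ uniformly, the
group sizes $n_i$ satisfy $\E\sum_{n_i\ge2}n_i^4=O(n^2/M)$. We split $U$ into
three parts.

The groups of one contain $n(1-o(1))$ independent draws from $Q$. Their mutual
pairs therefore reproduce the isotropic distribution.

The sum of $W$ between two groups has mean zero given either group, so these sums
are uncorrelated. Those involving a group of size at least two have total
variance at most $(\sum_{n_i\ge2}n_i^2)(\sum n_i^2)\,\E W^2$. This is of order
$(n^3/M)\,\E W^2$ in probability, and is negligible because $n/M\to0$.

The number of pairs within groups has mean $\binom n2/M\to\infty$ and variance
$O(n^2/M)$. By (\ref{pair}), each such pair has
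\[
\E W=\frac{\Omega^2}{c^2\Omega_e}\,\overline{\langle w,g_{D(x)}\rangle}+o(\Omega).
\]
Their sum fluctuates by $O(\Omega n/\sqrt M)$. Relative to the isotropic standard
deviation this is $O(\sqrt{L/N})$, which tends to zero. The mean of the sum,
normalized as in (\ref{stat}), gives (\ref{shift}) and completes the derivation.

\section{Multiplets and the Limit on All Tests}

For a probability distribution $\zeta$ on $\cD$, write
$g_\zeta=\int g_D\,\zeta(dD)$ and define
\begin{equation}
\Gamma=\min_\zeta\|g_\zeta\|^2,\qquad \rho=\lambda\sqrt\Gamma .
\label{gamma}
\end{equation}
The minimum is attained because $\langle g_D,g_{D'}\rangle$ is continuous and
$\cD$ is compact. Call a minimizer $\zeta_*$ and put $g_*=g_{\zeta_*}$. Moving a
small mass to any $D\in\cD$ cannot lower the norm, so
\begin{equation}
\langle g_*,g_D\rangle\ge\Gamma\quad\mbox{on }\cD,\qquad
\mbox{with equality $\zeta_*$-almost everywhere.}
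\label{var}
\end{equation}
Let $Z_*$ be the statistic with $w=g_*$. Let $\Phi$ be the standard normal
distribution function, with $\Phi(z_\alpha)=1-\alpha$.

\textbf{Result 2.} \textit{The test $Z_*>z_\alpha$ has limiting false alarm
probability $\alpha$, and limiting power at least $\Phi(\rho-z_\alpha)$ for every
field. Conversely, for each $\delta>0$ the sky can be divided into a fixed number
of square cells with the following property. For any sequence of tests with
limiting false alarm probability at most $\alpha$, the least power over fields
that are constant in each cell has upper limit at most
$\Phi(\rho-z_\alpha)+\delta$.}

The converse applies to all functions of the directions and energies. It
therefore covers multiplet searches, likelihood fits and trained classifiers,
even if they are given everything except the field and the source positions. Its
strategy, a least favorable prior located at the point of a convex set nearest
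the origin, is familiar from minimax testing~\cite{ingster}. The use of a second
moment to identify the likelihood ratio follows an idea of Janson~\cite{janson}.

The first assertion follows from (\ref{shift}) and (\ref{var}). For the second,
give each cell an independent vector drawn from $\zeta_*$. Let $\cL$ be the
likelihood ratio of the $n$ trials, averaged over this field and over the source
positions. With primes marking an independent copy of both, its second moment
under isotropy is
\begin{equation}
\E_0\cL^2=\E(1+Y)^n,\qquad Y=\sum_{i,j}a_ia_j\,h(s_i,s_j'),
\label{second}
\end{equation}
where $h(s,s')=\int f_sf'_{s'}\,dQ-1$. Hold the two fields fixed. In either
argument, $h$ has mean zero and $|h|$ has mean at most 2. Also $|h|\le H=C\Omega$.

Expand (\ref{second}) as $\sum_k\binom nk\E Y^k$. A term of $Y^k$ defines a
bipartite multigraph with $k$ labeled edges, whose vertices are the distinct
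sources that appear. A vertex of degree $j$ represents a multiplet of $j$ trials.
Graphs with a vertex of degree one vanish. For $j\ge2$, the sum over the source
at a vertex is at most $\sum_ia_i^j\le\kappa^{j-2}M^{1-j}$. Now take absolute
values, use $\binom nk\le n^k/k!$, and drop the condition that different vertices
be different sources. The weights then factor over connected components. Hence
$\E(1+Y)^n$ is at most the exponential of the sum over connected graphs with at
most $n$ edges.

A contributing connected graph with $m$ vertices has $2\le m\le k\le n$. The
number of such graphs is at most
\[
\sum_{m_1+m_2=m}\frac{(m_1m_2)^k}{m_1!\,m_2!}\le\Big(\frac{m^2}{4}\Big)^k\frac{2^m}{m!}.
\]
By (\ref{tree}), each has weight at most
$(n^k/k!)\,\kappa^{2k-2m}M^{m-2k}H^{k-m+1}2^{m-1}$. Put $r=\kappa^2n^2H/M^2$,
which is bounded in the limit (\ref{limit}). The total for given $k$ and $m$ is
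then at most
\begin{equation}
\frac H2\Big(\frac nM\Big)^m\frac{m^{2m}}{k!\,m!}\Big(\frac{rm^2}{4n}\Big)^{k-m}.
\label{term}
\end{equation}
Since $m\le n$, $k!\ge m!\,(k-m)!$ and $m^m/m!\le e^m$, the sum of (\ref{term})
over $k$ is at most $\frac H2(e^{2+r/4}n/M)^m$. All graphs with $m\ge3$ thus
contribute $O(Hn^3/M^3)=O(1/L)$. By (\ref{term}), those with $m=2$ and $k\ge3$
contribute $O(1/n)$.

Only the double edge remains, with weight $n^2\E h^2/2M^2$. We have
$\E h^2=\iint GG'\,dQ\,dQ$, where $G=\E_sf_s(z)f_s(z')-1$ and $G'$ is the same
function for the second field. The blanks and the subtracted constant contribute
$O(1)$. By (\ref{pair}), the weight tends to
$\lambda^2\,\overline{\langle g_{D(x)},g_{D'(x)}\rangle}$. All bounds are uniform
in the fields, so
\begin{equation}
\limsup\E_0\cL^2\le
\E\exp\Big(\lambda^2\,\overline{\langle g_{D(x)},g_{D'(x)}\rangle}\Big).
\label{moment}
\end{equation}
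The sky average is a weighted mean, over cells, of independent bounded variables
with expectation $\Gamma$. The weights tend to zero uniformly as the cells are
refined. With enough cells, the right side of (\ref{moment}) is therefore below
$e^{\rho^2}+\delta_1$ for any chosen $\delta_1>0$.

By Result 1 and the equality in (\ref{var}), $Z_*$ tends in law to $\xi+\rho$
under the averaged hypothesis, where $\xi$ is standard normal. Let
$\psi(t)=e^{\rho t-\rho^2/2}$, and let $\psi_1$ be the minimum of $\psi$ and a
large constant. Expanding the square gives
\begin{align*}
\limsup\E_0\big(\cL-\psi_1(Z_*)\big)^2
&\le e^{\rho^2}+\delta_1-2\,\E\psi_1(\xi+\rho)+\E\psi_1(\xi)^2\\
&=\delta_1+\E\big(\psi(\xi)-\psi_1(\xi)\big)^2 ,
\end{align*}
which can be made less than $\delta^2$. Thus
$\limsup\E_0|\cL-\psi_1(Z_*)|\le\delta$. This distance is bounded for every $n$,
so the inequality survives averaging over $n$. A test $0\le T\le1$ then has
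averaged power satisfying
\[
\limsup\E_0T\cL\le\delta+\alpha\,\psi(z_\alpha)
+\E\big(\psi(\xi)-\psi(z_\alpha)\big)_+=\delta+\Phi(\rho-z_\alpha).
\]
The least power cannot exceed the average, which proves Result 2.

It follows that the largest source density that can be detected with power
$1-\gamma$, whatever the field, is
\begin{equation}
\nu_{\max}=\frac{N}{z_\alpha+z_\gamma}\sqrt{\frac{\Gamma}{2\Omega_e}} .
\label{numax}
\end{equation}
No assumption about the ratio of deflection to blur has been made so far.

\section{Unknown Deflections and Electrostatic Capacity}

We now evaluate $\Gamma$ for long, thin images. Write
$\sigma(u)=\epsilon\sigma_1(u)$ and let $\epsilon\to0$ with $\beta$ and $\cD$
fixed, after the limit (\ref{limit}). Define
\[
S=\int\frac{p(u)^2}{\sigma(u)}\,du,\qquad
d(D,D')=\sqrt{|D-D'|^2+\beta^2(D\times D')^2},
\]
\begin{equation}
\frac1{\Cp\cD}=\inf_\zeta\iint\frac{\zeta(dD)\,\zeta(dD')}{d(D,D')} .
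\label{cap}
\end{equation}
For $\beta=0$, $\Cp\cD$ is the capacity of a thin conducting plate with the shape
of $\cD$~\cite{landkof}.

\textbf{Result 3.} \textit{If $\Cp\cD>0$, then
$\Gamma\sim S/(\sqrt{8\pi}\,\Cp\cD)$ as $\epsilon\to0$. The best significance
that can be guaranteed is therefore given by}
\begin{equation}
\boxed{\;\rho^2\sim\frac{N^2}{\sqrt{32\pi}\;\nu^2\,\Omega_e\,\Cp\cD}
\int\frac{p(u)^2}{\sigma(u)}\,du\;}
\label{main}
\end{equation}

Put $\Delta=D-D'$, $B=A_D+A_{D'}$ and $q=\Delta^TB^{-1}\Delta$. Integration over
$y$ gives
\begin{equation}
\langle g_D,g_{D'}\rangle=\iint
\frac{e^{-q\tau^2/2v}}{2\pi v\sqrt{\det B}}\;p(u)p(u')\,du\,du' .
\label{overlap}
\end{equation}
The adjugate of $B$ is $2I+\beta^2(D_\perp D_\perp^T+D'_\perp D_\perp'^T)$, where
$\perp$ denotes rotation by a right angle. Hence $q\det B=2d^2$. Let
$\cG=\sqrt{8\pi}\,\langle g_D,g_{D'}\rangle/S$, and substitute $u'=u-\epsilon t$
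in (\ref{overlap}). Then $v/\epsilon^2$ stays between positive constants and
tends to $2\sigma_1(u)^2$. The Gaussian integral over $t$ shows that
\begin{equation}
\cG\le C/d,\qquad \cG\to1/d\quad\mbox{uniformly on }|\Delta|\ge\delta,
\mbox{ for each }\delta>0 .
\label{kernel}
\end{equation}
By Fatou's lemma applied to the same integral, $\cG\to\infty$ along any sequence
for which $\epsilon\to0$ and $\Delta\to0$.

If $\zeta$ has finite energy in (\ref{cap}), dominated convergence shows that
$\iint\cG\,d\zeta\,d\zeta$ tends to that energy. This gives
$\limsup\sqrt{8\pi}\,\Gamma/S\le1/\Cp\cD$. In the other direction, any sequence
of minimizers $\zeta_*$ has a subsequence converging weakly to some $\zeta$.
Realize the corresponding independent pairs $(D,D')$ as almost surely convergent
random variables. Fatou's lemma then bounds the lower limit of
$\sqrt{8\pi}\,\Gamma/S$ from below by the energy of $\zeta$, which is at least
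$1/\Cp\cD$. This proves Result 3.

When $\sigma$ is constant, the Cauchy-Schwarz inequality in (\ref{overlap}) gives
$\cG\le1/d$. In that case the right side of (\ref{main}) is an upper bound on
$\rho^2$ for every value of $\sigma$.

The most useful case is a field of unknown direction and bounded strength, for
which $\cD$ is the disk $|D|\le R$. Put $b=\beta R$ and, for $r=|D|<R$,
\begin{align}
C_b&=\frac R\pi\Big(\sqrt{1+b^2}+\frac{\arsinh b}{b}\Big),\label{cb}\\
\zeta_b(r)&=\frac1{\pi^2C_b}\left[\frac{\sqrt{1+b^2}}{\sqrt{R^2-r^2}}
-\beta\arsinh\Big(\beta\sqrt{\frac{R^2-r^2}{1+\beta^2r^2}}\,\Big)\right].
\label{zeta}
\end{align}

\textbf{Result 4.} \textit{For the disk, the weight
$w=\int g_D\,\zeta_b(|D|)\,d^2D$ gives $\mu^2\sim\lambda^2S/(\sqrt{8\pi}\,C_b)$,
uniformly over all fields. If $b\arsinh b\le\sqrt{1+b^2}$, that is, if
$b\le1.50\ldots$, then $\Cp\cD=C_b$ and this weight attains (\ref{main}). For
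every $b$,}
\begin{equation}
\frac{2Rb}{\pi\arsinh b}\le\Cp\cD\le C_b .
\label{bracket}
\end{equation}

Let $j_a(r)=1/(\pi\sqrt{a^2-r^2})$ for $r<a$, and zero otherwise. Its integral
along a line at distance $\ell$ from the origin is 1 if $\ell<a$, and zero if
$\ell>a$. Direct integration shows that
\[
\pi C_b\,\zeta_b=\sqrt{1+b^2}\;j_R
-\int_0^R\frac{\beta^2a}{\sqrt{1+\beta^2a^2}}\,j_a\,da .
\]
The line integral of $\zeta_b$ is therefore $\sqrt{1+\beta^2\ell^2}/(\pi C_b)$
for $\ell<R$. Integrating this across the disk shows that $\zeta_b$ has total
mass 1.

For $D$ in the disk, write $D'=D+te$, with $t$ real and $e$ a unit vector at
angle $\varphi\in[0,\pi)$. Then $d^2D'=|t|\,dt\,d\varphi$ and
$d=|t|\sqrt{1+\beta^2\ell^2}$, where $\ell=|D\times e|$. Both factors of $d$
cancel, leaving
\begin{equation}
\int\frac{\zeta_b(|D'|)}{d(D,D')}\,d^2D'
=\int_0^\pi\frac{d\varphi}{\pi C_b}=\frac1{C_b}.
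\label{potential}
\end{equation}
We have $|\zeta_b|\le Cj_R$, and the chord through $D$ has half length at least
$R|\cos\varphi|$ when $\varphi$ is measured from $D$. The region $|t|<\delta$ thus
contributes at most $C\sqrt\delta\int|\cos\varphi|^{-1/2}d\varphi$, uniformly in
$D$. With (\ref{kernel}), it follows that
$\langle w,g_D\rangle\sim S/(\sqrt{8\pi}\,C_b)$ uniformly on the disk. Integrating
against $\zeta_b$ gives the same value for $\|w\|^2$, and the formula for $\mu$
follows.

Since $\|g_\zeta\|\ge\langle w,g_\zeta\rangle/\|w\|$ for every $\zeta$, Result 3
now gives $\Cp\cD\le C_b$. Equality holds when $\zeta_b\ge0$, because $\zeta_b$
is then a probability density with energy $1/C_b$. The bracket in (\ref{zeta})
increases with $r$, so it is enough to check $r=0$, which gives the stated
condition.

For the lower bound in (\ref{bracket}), use the trial density $j_R/2R$, whose
line integrals all equal $1/2R$. Describe a pair of points by the line through
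them, with signed distance $\ell$, and their positions $t,t'$ on it. Then
$d^2D\,d^2D'=|t-t'|\,dt\,dt'\,d\ell\,d\varphi$, and the energy is
\[
\frac{\pi}{4R^2}\int_{-R}^R\frac{d\ell}{\sqrt{1+\beta^2\ell^2}}
=\frac{\pi\arsinh b}{2Rb}.
\]
This completes the derivation.

Outside the range of exact optimality, (\ref{bracket}) still limits the loss. At
$b=3$, the explicit weight needs at most $7\%$ more events than the optimum. For
$b=0$ we recover the classical capacity $2R/\pi$ of a disk. The density $\zeta_0$
is then the projection of a uniform spherical shell, and the weight is
\[
w=\frac1{2\pi}\int_0^\infty J_0(k|y|)\,e^{-vk^2/2}\,
\frac{\sin kR\tau}{kR\tau}\;k\,dk .
\]
Because the potential (\ref{potential}) is constant, the mean of the statistic
measures $1/\nu$ to leading order without a model of the field.

\section{Cross Correlations of Energy Partitions}

The pair counts of~\cite{burgett,finley,auger13,tinyakov} select events by energy
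and then select pairs by angle. In Landy-Szalay form, all of them have weights of
the type
\begin{equation}
w=w_0(|y|)\,\big[\chi_1(u)\chi_2(u')+\chi_2(u)\chi_1(u')\big].
\label{factor}
\end{equation}
This class includes any threshold, any single partition, the cross correlation of
any two partitions, and any angular binning. Let $\sigma_+$ and $\sigma_-$ be the
largest and smallest values of $\sigma$, let $p_+$ be the maximum of $p$, and put
$K=R/\sigma_+\ge1$.

\textbf{Result 5.} \textit{For a field with $|D|=R$, every weight (\ref{factor})
gives}
\begin{equation}
\mu^2\le\lambda^2\,\frac{4p_+^2}{\pi R^2}\Big(\frac{\sigma_+}{\sigma_-}\Big)^4
\Big(\sqrt{\ln K}+\frac32\Big)^2 .
\label{old}
\end{equation}

Normalize so that $\int\chi_i^2\,p\,du=1$. Then $\|w\|^2\ge2\int w_0^2\,d^2y$. By
the Cauchy-Schwarz inequality, the integral of
$|\chi_1(u)\chi_2(u')|\,p(u)p(u')$ over $u$ at fixed $\tau$ is at most $p_+$.
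Also $g_D\le(\sigma_+/\sigma_-)^2\phi(y-\tau D;2\sigma_+^2A_D)$. Hence
\[
|\langle w,g_D\rangle|\le2p_+(\sigma_+/\sigma_-)^2\int|w_0|\,F\,d^2y ,
\]
where $F$ is the angular average of
$\int_{-1}^1\phi(y-\tau D;2\sigma_+^2A_D)\,d\tau$.

Before averaging, this function is an isotropic Gaussian of covariance
$2\sigma_+^2I$ convolved with a measure on the line along $D$. That measure has
mass 2 and linear density at most $1/R$. After averaging, it has surface density
at most $1/(\pi R|y|)$. Divide it at $|y|=\sigma_+$ and $|y|=R$. The inner part
has mass at most $2\sigma_+/R$, so after convolution its $L^2$ norm is at most
$1/(\sqrt{2\pi}R)$. The middle and outer parts have $L^2$ norms at most
$\sqrt{(2/\pi)\ln K}/R$ and $\sqrt{2/\pi}/R$, and convolution does not increase
them. Adding the three and applying the Cauchy-Schwarz inequality once more gives
(\ref{old}).

Since $S\ge1/\sigma_+$, Result 4 gives $\mu^2$ of order $\lambda^2K/R^2$ at fixed
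$b$. A statistic of the form (\ref{factor}) therefore needs more events by a
factor of at least order $\sqrt{K/\ln K}$, even if its cuts are chosen in the
best possible way. A scan over a fixed number $m$ of such statistics does not
recover the loss. Result 1 applies to their linear combinations, so they are
jointly normal with the isotropic covariance. If each mean is at most $\mu$, the
power of the scan is at most $\alpha+m\mu/\sqrt{2\pi}$. At the sample size where
the optimal test reaches any prescribed power, this tends to $\alpha$ as
$K\to\infty$.

The pair function (\ref{pair}) also shows how far deflections can explain the
pattern reported in~\cite{burgett}. At zero separation,
\begin{equation}
\frac{g_D(0;u,u')}{\sqrt{g_D(0;u,u)\,g_D(0;u',u')}}
=\frac{2\sigma(u)\sigma(u')}{v}
\exp\Big[-\frac{\tau^2|D|^2}{2v(1+\beta^2|D|^2)}\Big].
\label{coef}
\end{equation}
Well separated energies thus decorrelate while each remains clustered. However,
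the exponent is never below $-\tau^2/2\beta^2v$, which is fixed by the energy
resolution alone.

As an illustration, take $\sigma\propto u$ and the AGASA resolution of about
$30\%$~\cite{hayashida}, so that $\beta\sigma=0.3u$. For any field, (\ref{coef})
then exceeds $0.65$ between $4.5$ and $6.5\times10^{19}\,$eV. It exceeds $0.26$
for any two energies between $4$ and $8\times10^{19}\,$eV. Since (\ref{coef})
never exceeds 1, the latter bound also holds for the normalized cross correlation
of the two lower partitions of~\cite{burgett}. Within this model, deflections can
weaken the correlation between those partitions but cannot remove it.

\section{Summary}

We have considered many faint sources with a common spectrum, seen through an
unknown field that deflects in proportion to $1/E$. In the small angle limit the
conclusions are as follows.

1. One energy-resolved pair count has the greatest power that any test can
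guarantee. The largest detectable source density is given by (\ref{numax}).

2. For long, thin images, the squared significance is inversely proportional to
the capacity of the set of allowed deflection vectors, with the constant given in
(\ref{main}).

3. For deflections of bounded size, the weight defined by (\ref{zeta}) responds
equally to all fields. It is optimal for $b\le1.5$, and its loss for larger $b$
is bounded by (\ref{bracket}).

4. Autocorrelations and cross correlations of energy cuts or partitions need more
events by a factor of at least order $\sqrt{K/\ln K}$.

These are asymptotic statements, and their range should be kept in mind. The
AGASA sample has too few pairs for (\ref{limit}) to apply, so the significances
reported for it, including the alignment with the supergalactic plane, are not
revised here. A sky dominated by a few bright sources lies outside the model, and
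a search for individual multiplets may then be better. The gain in item 4 grows
without bound only if the energy resolution improves together with the blur. For
present detectors it will be finite and may be modest. Its value follows from
the quadratic minimization (\ref{gamma}), which we have not evaluated numerically.

Optimality has been shown for primaries of a single charge, but a guarantee
remains for mixtures. Suppose that a fixed fraction $c_Z$ of each source's events
has charge $Z$, with every resulting deflection vector $ZD$ in $\cD$. The
derivation of Result 1 is unchanged, and the pair function becomes
$\sum_Zc_Z^2\,g_{ZD}$ plus nonnegative terms. Since $g_*\ge0$, the mean of $Z_*$
is still at least $\rho\sum_Zc_Z^2$. If charges can be estimated event by event,
inverse rigidity can take the place of $u$.

\end{document}
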